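\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\makeatletter\let\c@equation\c@thm\makeatother

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\rel}{\mathrm{rel}\,\partial}
\newcommand{\BG}{\mathrm{B}\Gamma}
\newcommand{\FG}{\overline{\mathrm{B}\Gamma}}
\newcommand{\hcoker}{/\!\!/}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\coker}{coker}

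\title[Codimension $2$ PL foliations]{A short proof of the Haefliger--Thurston
conjecture for codimension $2$ PL foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Haefliger classifying spaces, piecewise linear homeomorphisms,
free loop spaces}

\begin{document}

\begin{abstract}
Nariman proved that the classifying space for codimension $2$ PL Haefliger
structures with trivialized normal bundle is $4$-connected, as the conjecture of
Haefliger and Thurston predicts. We give a short proof of this theorem. Like his,
it starts from Greenberg's model for the classifying space. It needs no algebraic
$K$-theory, only an action of the universal cover of $\GL_2^+(\bR)$ on the line
and textbook homotopy theory. The same proof shows that the space is
$5$-connected, which is optimal.
\end{abstract}
\maketitle

\section{Introduction}

Foliations cannot be pulled back along arbitrary maps, but the singular
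foliations introduced by Haefliger can (\cite{Hae70,Hae71}). In codimension $n$
and regularity $C^r$ they have a classifying space $\BG_n^r$, and those with
trivialized normal bundle have a classifying space $\FG_n^r$. Thurston's
h-principle (\cite{Thu74b}) turns existence problems for foliations into lifting
problems, with obstructions in the homotopy groups of $\FG_n^r$. These groups
vanish up to degree $n$ by Haefliger's work. When $r\neq n+1$, they also vanish in
degree $n+1$ by theorems of Thurston and Mather (\cite{Thu74a,Mat74}). A much
longer range is expected.

\begin{conj}[Haefliger--Thurston]
One has $\pi_i(\FG_n^r)=0$ for all $i\leq 2n$.
\end{conj}

The conjecture makes sense in the piecewise linear (PL) category too. Write
$\Gamma_n^{\PL}$ for the \'etale groupoid of germs of orientation preserving PL
homeomorphisms between open subsets of $\bR^n$. The space $\FG_n^{\PL}$ is
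defined by the homotopy fiber sequence
\[
\FG_n^{\PL}\longrightarrow \BG_n^{\PL}\xrightarrow{\ \nu\ }\B\PL^+(\bR^n),
\]
in which $\nu$ classifies the normal microbundle. Greenberg identified
$\BG_1^{\PL}$ with the join of two copies of $\B\bR^{\delta}$, which is
$2$-connected (\cite{Gre87}). He later described $\BG_2^{\PL}$ as an iterated
homotopy pushout (\cite{Gre92}). From this description, Nariman deduced that
$\FG_2^{\PL}$ is $4$-connected (\cite[Theorem 1.2]{Nar22}). We give a simpler
proof of his theorem, and the proof gains one degree.

\begin{thm}\label{main}
The homotopy groups $\pi_i(\FG_2^{\PL})$ vanish for all $i\leq 5$.
\end{thm}

Nariman asked whether a discrete Godbillon--Vey class gives a nonzero
homomorphism $H_5(\FG_2^{\PL};\bZ)\to\bR$ (\cite[Section 2.1]{Nar22}).
Theorem~\ref{main} shows that it cannot. The next homotopy group is nonzero
(Remark~\ref{sharp}).

Greenberg's model is a space $rX$ made from the free loops in an auxiliary space
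$X$. We keep Nariman's plan of first showing that $X$ is $2$-connected and then
passing to $rX$, but we replace the arguments for both steps.

For the first step, \cite{Nar22} computes the terms of a Mayer--Vietoris sequence
for $X$. This uses the homology of affine groups (\cite{NS90}), the relation of
$H_2(\mathrm{SL}_2(\bR)^\delta)$ to $K_2(\bR)$ (\cite{PS83}), Suslin's calculation
for $\GL_2$ (\cite{Sus91}) and Milnor's flat bundles (\cite{Mil58}). We compute
none of these terms. Instead we resolve an approximation of $X$ by configurations
of rays in the plane. In the relevant range, only the group $\bR^+$ and its square
appear, and the maps between them are the diagonal and the two projections.
Configuration complexes are a classical tool for the homology of $\GL_2$ and
$\mathrm{SL}_2$ (\cite{DS82,PS83,Sus91}). Our point is to apply one to the pushout
itself, where the cancellation is visible at once.

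For the second step, \cite{Nar22} studies the $S^1$-equivariant homology of the
free loop space. It then identifies $\nu$ on Greenberg's model by a theorem of
Ghys and Sergiescu (\cite{GS87}), and it uses PL submersion theory in low
degrees. We pass to a circle bundle over $rX$, which removes the homotopy
quotient and reduces the claim to the homology suspension theorem. The only
property of $\nu$ that we need is detected by finite groups of rotations.

Apart from standard homotopy theory, the proof of Theorem~\ref{main} quotes two
results, both of which are also inputs to \cite{Nar22}. They are Greenberg's
Theorem~\ref{greenberg} below and the equivalence
$\PL^+(\bR^2)\simeq \mathrm{SO}(2)$ (\cite{BH81}). It uses no result proved in
\cite{Nar22}.

\subsection{Applications}
Let $\Sigma$ be a compact connected oriented surface. Consider its PL
homeomorphisms that are the identity near the boundary. Denote the identity
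component of this group by $\PL_0(\Sigma,\rel)$, and add a superscript $\delta$
when it is made discrete. Nariman obtained the following statement in a range
smaller by one. His deduction, applied to Theorem~\ref{main}, gives the range
stated here.

\begin{cor}\label{surfaces}
The homomorphism
\[
H_i(\B\PL_0^\delta(\Sigma,\rel);\bZ)\longrightarrow
H_i(\B\PL_0(\Sigma,\rel);\bZ)
\]
is bijective for $i\leq 3$ and surjective for $i=4$.
\end{cor}

The case $i=1$ says that $\PL_0^\delta(\Sigma,\rel)$ is perfect. Its commutator
subgroup is simple by a theorem of Epstein (\cite[Theorem 3.1]{Eps70}), so we
recover Nariman's theorem that the group itself is simple.

\section{The case of PL foliations, revisited}

Homology has integer coefficients, and homotopy pushouts are double mapping
cylinders. The circle $S^1\subset\mathbb{C}$ has its usual topology. The groups
$\bR^+$, $A$ and $G$ below, and their subgroups, are regarded as discrete.

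\subsection{Greenberg's model and the homotopy groups of
\texorpdfstring{$\FG_2^{\PL}$}{the Haefliger space}}

Let $G$ be the universal covering group of $\GL_2^+(\bR)$. Put
\[
A=\left\{\begin{bmatrix}a&b\\0&d\end{bmatrix} : a,d>0,\ b\in\bR\right\},
\qquad
\epsilon\colon A\to\bR^+,\quad
\begin{bmatrix}a&b\\0&d\end{bmatrix}\mapsto a .
\]
As a Lie group $A$ is contractible, so it lifts canonically to a subgroup of $G$.
Form the fiber product $A\times_{\bR^+}A$ using $\epsilon$, and set
\begin{align*}
R_A&=\hocolim\bigl(\B A\xleftarrow{\pr_1}\B(A\times_{\bR^+}A)
      \xrightarrow{\pr_2}\B A\bigr),\\
X&=\hocolim\bigl(\B G\longleftarrow \B A\xrightarrow{\ \alpha\ }R_A\bigr),
\end{align*}
where $\alpha$ comes from the diagonal $A\to A\times_{\bR^+}A$.

For any space $Z$, the circle acts on the free loop space $LZ$ by
$(s\cdot\gamma)(t)=\gamma(s^{-1}t)$. Let
$LZ\hcoker S^1=(\E S^1\times LZ)/S^1$ and
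\[
rZ=\hocolim\bigl(Z\xleftarrow{\ \ev\ }LZ\xrightarrow{\ j\ }LZ\hcoker S^1\bigr).
\]
Here $\ev(\gamma)=\gamma(1)$, and $j$ includes a fiber of the projection
$LZ\hcoker S^1\to\B S^1$. We state Greenberg's theorem in the notation of
\cite[Section 2.1]{Nar22}.

\begin{thm}[{Greenberg \cite[Theorem 3.2(c)]{Gre92}}]\label{greenberg}
The spaces $\BG_2^{\PL}$ and $rX$ are weakly homotopy equivalent.
\end{thm}

Our first goal is a new proof of the following statement. Its $\pi_1$ part is due
to Greenberg and its $\pi_2$ part to Nariman.

\begin{thm}\label{X}
One has $\pi_i(X)=0$ for $i\leq2$.
\end{thm}

We begin by replacing $R_A$ with the smaller space $T=\B\bR^+$. Let
\[
X'=\hocolim\bigl(\B G\longleftarrow\B A\xrightarrow{\B\epsilon}T\bigr).
\]
The join in the next proof has a homological counterpart in Nariman's
description of $H_*(R_A)$.

\begin{lem}\label{reduce}
There is a $3$-connected map $X\to X'$.
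\end{lem}

\begin{proof}
The homomorphism $\epsilon$ induces a map $h\colon R_A\to T$ with
$h\alpha=\B\epsilon$. Let $N=\ker\epsilon$. Over a fixed base, taking homotopy
fibers commutes with homotopy pushouts (\cite{Pup74}). So the homotopy fiber of
$h$ is
\[
\hocolim(\B N\leftarrow \B N\times\B N\to\B N)=\B N\star\B N .
\]
A join of two connected complexes is $2$-connected, so $h$ is a $3$-connected
map. The same then holds for its homotopy pushout $X\to X'$ along $R_A\to X$.
\end{proof}

The group $G$ acts on the line $\bR$ of angles, which is the universal cover of
the circle of rays in $\bR^2$. It acts by increasing homeomorphisms that commute
with $x\mapsto x+\pi$. Hence it acts on the ordered simplicial complex $K$ whose
set of $p$-simplices is
\[
K_p=\{(x_0,\dots,x_p)\in\bR^{p+1} : x_0<\dots<x_p<x_0+\pi\}.
\]
An element $g$ that fixes $x\in\bR$ stretches the ray of angle $x$ by a factor
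$\epsilon_x(g)\in\bR^+$. These characters are compatible with conjugation:
$\epsilon_{kx}(kgk^{-1})=\epsilon_x(g)$ for $k\in G$. The stabilizer of $0$ is
$A$, and $\epsilon_0=\epsilon$.

\begin{lem}\label{complex}
The complex $K$ is contractible, and $G$ is transitive on each of $K_0$, $K_1$
and $K_2$. Moreover:
\begin{enumerate}[\upshape(a)]
\item on the stabilizer of an edge $(x_0,x_1)$, the pair
$(\epsilon_{x_0},\epsilon_{x_1})$ is an isomorphism onto $\bR^+\times\bR^+$;
\item on the stabilizer of a triangle $(x_0,x_1,x_2)$, the three characters
$\epsilon_{x_i}$ are one and the same isomorphism onto $\bR^+$.
\end{enumerate}
\end{lem}

\begin{proof}
Any finite subcomplex lies in the full subcomplex $K_S$ on a finite set
$S\subset\bR$ whose consecutive points are less than $\pi$ apart. If $|S|>1$ and
$x=\min S$, the link of $x$ in $K_S$ is the nonempty simplex $S\cap(x,x+\pi)$.
So $K_S$ deformation retracts to $K_{S\setminus\{x\}}$, and by induction to a
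point. Thus $K$ is contractible.

Rotations are transitive on vertices. The group $A$ is transitive on $(0,\pi)$,
so every edge can be moved to $(0,\pi/2)$. The stabilizer of this edge consists
of the positive diagonal matrices, whose entries are $\epsilon_0$ and
$\epsilon_{\pi/2}$. These matrices are transitive on the rays in the open first
quadrant, and only the scalar ones fix such a ray.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{X}]
By Lemma~\ref{reduce} we may work with $X'$. Since $K$ is contractible, the
semi-simplicial space $\E G\times_G K_\bullet$ has realization
$\E G\times_GK\simeq\B G$. The inclusion of its degree $0$ part is the map
$\B A\to\B G$. Replace this part by $T$, composing the face maps into it with
$\B\epsilon$. The result is a semi-simplicial space $Y_\bullet$ with realization
$X'$, where
\[
Y_0=T,\qquad Y_p=\E G\times_GK_p\quad(p\geq1).
\]
On the stabilizer of a simplex $(x_0,\dots,x_p)$, the $i$-th vertex map
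$Y_p\to Y_0$ induces $\epsilon_{x_i}$. Lemma~\ref{complex} therefore gives
equivalences
\[
Y_1\simeq T\times T,\qquad Y_2\simeq T .
\]
Under them, up to homotopy, the two face maps $Y_1\to Y_0$ are the projections,
and each of the three face maps $Y_2\to Y_1$ is the diagonal $\Delta$.

Consider the spectral sequence $E^1_{p,q}=H_q(Y_p)\Rightarrow H_{p+q}(X')$ of
the skeletal filtration. Its differential $d^1$ is the alternating sum of the
face maps, so its $q$-th row begins
\[
H_q(T)\xleftarrow{\ \pr_{2*}-\pr_{1*}\ }H_q(T\times T)
\xleftarrow{\ \Delta_*\ }H_q(T).
\]
For $q=0$ the right-hand map is bijective, so $E^2_{1,0}=E^2_{2,0}=0$. For $q=1$
the row is the short exact sequence
$\bR^+\leftarrow\bR^+\times\bR^+\leftarrow\bR^+$, so $E^2_{0,1}=E^2_{1,1}=0$. For
$q=2$ the left-hand map is onto, as one sees by restricting to the second factor,
so $E^2_{0,2}=0$. Hence $H_1(X')=H_2(X')=0$.

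By van Kampen's theorem, the fundamental group of the first skeleton
$Y_0\cup(Y_1\times[0,1])$ is generated by $\bR^+$ and one more element $t$, with
$tat^{-1}=d$ for all $a,d\in\bR^+$. Taking $a=1$ kills $\bR^+$, so this group is
cyclic. Its quotient $\pi_1(X')$ is then cyclic too, and so it equals
$H_1(X')=0$. The Hurewicz theorem finishes the proof.
\end{proof}

The second step holds for all $2$-connected spaces. The projection
$LZ\hcoker S^1\to\B S^1$ is constant on the image of $j$. It therefore extends to
a map $\rho\colon rZ\to\B S^1$ that is constant on the rest of $rZ$.

\begin{thm}\label{loops}
If $Z$ is $2$-connected, then the homotopy fiber $F$ of $\rho$ is $5$-connected.
\end{thm}

Nariman's argument also evaluates rotated based loops, on spherical classes.
Here this operation is the boundary map of a single pair.

\begin{proof}
We may take $F$ to be the pullback of the circle bundle $\E S^1\to\B S^1$ along
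$\rho$. This bundle is trivial over $Z$ and over $LZ$. Over $LZ\hcoker S^1$ its
total space is $\E S^1\times LZ\simeq LZ$. Thus
\[
F\simeq\hocolim\bigl(S^1\times Z\xleftarrow{\mathrm{id}\times\ev}
S^1\times LZ\xrightarrow{\text{action}}LZ\bigr).
\]
The change of coordinates $(s,\gamma)\mapsto(s,s\cdot\gamma)$ turns the
right-hand map into the projection. It turns the left-hand map into
$\mu(s,\gamma)=(s,\gamma(s))$. Therefore
\[
F\simeq(S^1\times Z)\cup_\mu(D^2\times LZ).
\]
The spaces $Z$, $\Omega Z$ and $LZ$ are simply connected, so $\mu$ is an
isomorphism on $\pi_1$. By van Kampen's theorem, $F$ is simply connected.

We have $H_{i+2}(F,S^1\times Z)\cong H_i(LZ)$, and the boundary map of this pair
is
\[
\partial_i\colon H_i(LZ)\longrightarrow
H_{i+1}(S^1\times Z)\cong H_i(Z)\oplus H_{i+1}(Z),
\qquad c\mapsto\mu_*([S^1]\times c).
\]
So for $k\geq2$ there are exact sequences
\begin{equation}\label{ses}
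0\to\coker\partial_{k-1}\to H_k(F)\to\ker\partial_{k-2}\to0 .
\end{equation}
By the Hurewicz theorem, it suffices to show that $\partial_i$ is bijective for
$i\leq3$ and onto for $i=4$. This is clear for $i=0$, so let $1\leq i\leq4$.

Let $P\to Z$ be any fibration with fiber $\Omega Z$. The groups
$H_p(Z,*;H_q(\Omega Z))$ with $q>0$ vanish unless $p\geq3$ and $q\geq2$. By the
relative Serre spectral sequence, $H_k(P,\Omega Z)\to H_k(Z,*)$ is then bijective
for $k\leq4$ and onto for $k=5$. We use this twice.

For the path fibration, it says that the homology suspension
$\sigma\colon H_i(\Omega Z)\to H_{i+1}(Z)$ is bijective for $i\leq3$ and onto for
$i=4$. For the fibration $\ev\colon LZ\to Z$, it says that
$H_i(\Omega Z)\to H_i(LZ)\to H_i(Z)$ is exact. The constant loops give a section
of $\ev$, so constant loops and based loops together give a surjection
\[
\phi_i\colon H_i(Z)\oplus H_i(\Omega Z)\longrightarrow H_i(LZ).
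\]
On constant loops, $\mu$ is the identity of $S^1\times Z$. On based loops, the
second coordinate of $\mu$ is the evaluation map $S^1\times\Omega Z\to Z$, which
induces $\sigma$ up to sign. Hence
\[
\partial_i\phi_i=\begin{bmatrix}\mathrm{id}&*\\0&\pm\sigma\end{bmatrix}\colon
H_i(Z)\oplus H_i(\Omega Z)\longrightarrow H_i(Z)\oplus H_{i+1}(Z).
\]
This map is bijective for $i\leq3$ and onto for $i=4$. Since $\phi_i$ is onto,
the same is true of $\partial_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Theorems~\ref{greenberg}, \ref{X} and \ref{loops} show that
$\pi_2(\BG_2^{\PL})\cong\bZ$, and that $\pi_i(\BG_2^{\PL})=0$ for all other
$i\leq5$. The target of $\nu$ is $\B\PL^+(\bR^2)\simeq\B\mathrm{SO}(2)=K(\bZ,2)$.
By the long exact sequence of $\nu$, it remains to check that $\nu$ is an
isomorphism on $\pi_2$. Equivalently, the Euler class $e$ of the normal bundle
should generate $H^2(\BG_2^{\PL})\cong\bZ$.

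If it does not, then $e$ is divisible by some prime $p$. A rotation of order $p$
about the origin is linear, hence PL, so it defines a map
$\B(\bZ/p)\to\BG_2^{\PL}$. The normal bundle pulls back to the plane bundle of
this rotation representation. The Euler class of that bundle generates
$H^2(\B(\bZ/p))\cong\bZ/p$, so it is not divisible by $p$. This is a
contradiction.
\end{proof}

\begin{rem}\label{sharp}
The range in Theorem~\ref{main} is optimal: $\pi_6(\FG_2^{\PL})$ has an element
of infinite order. This fact is not used elsewhere in the paper.

We first show that $H_3(X)\otimes\bQ\neq0$, using the well-known dilogarithm
cocycle (compare \cite{PS83,Dup87}). A $3$-simplex of $K$ has the $G$-invariant
cross-ratio
\[
\frac{\sin(x_1-x_0)\sin(x_3-x_2)}{\sin(x_2-x_0)\sin(x_3-x_1)}\in(0,1).
\]
The faces of a $4$-simplex have, in order, the cross-ratios
$\frac{u(1-v)}{1-uv}$, $u$, $uv$, $v$, $\frac{v(1-u)}{1-uv}$ for some
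$u,v\in(0,1)$. Rogers' dilogarithm
$\mathrm{Li}_2(t)+\frac12\log t\log(1-t)$ is positive on $(0,1)$, and its
five-term relation says that its alternating sum over these five numbers is zero.
In the spectral sequence for $X'$, every generator of $E^1_{3,0}=\bZ[K_3/G]$ is a
cycle, because its four faces lie in one orbit. So the dilogarithm defines a
nonzero homomorphism $E^2_{3,0}\to\bR$. Since $E^2_{1,1}=E^2_{0,2}=0$, the group
$H_3(X')$ surjects onto $E^2_{3,0}$. By Lemma~\ref{reduce}, so does $H_3(X)$.

As $X$ is $2$-connected, there are therefore maps $S^3\to X\to K(\bQ,3)$ whose
composite is a rational equivalence. The induced composite on free loop spaces is
a rational equivalence too. Hence a generator of
$H_4(LS^3)=H_4(S^3\times\Omega S^3)\cong\bZ$ has image of infinite order in
$H_4(LX)$. This image lies in $\ker\partial_4$ by naturality, because
$H_5(S^1\times S^3)=0$. Now \eqref{ses} with $Z=X$ gives an element of infinite
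order in $H_6(F)\cong\pi_6(F)\cong\pi_6(rX)\cong\pi_6(\FG_2^{\PL})$.
\end{rem}

\subsection{Low degree homology of discrete groups of PL surface homeomorphisms}

For the application we quote Nariman's PL version of the Mather--Thurston theorem
(\cite{Nar23}; see also \cite[Section 2.2]{Nar22}). It states that the homotopy
fiber $\Phi$ of
\[
\B\PL^\delta(\Sigma,\rel)\longrightarrow\B\PL(\Sigma,\rel)
\]
has the same integral homology as the space of sections, prescribed near
$\partial\Sigma$, of the pullback of $\nu$ along the map that classifies the
tangent microbundle of $\Sigma$.

\begin{proof}[Proof of Corollary~\ref{surfaces}]
The pulled back fibration has a $2$-dimensional base, and its fiber is
$5$-connected by Theorem~\ref{main}. By obstruction theory its space of sections
is $3$-connected. Hence $\widetilde H_i(\Phi)=0$ for $i\leq3$. Passing to identity
components does not change the homotopy fiber $\Phi$, and it makes the base
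$\B\PL_0(\Sigma,\rel)$ simply connected. The Serre spectral sequence now gives
the stated range.
\end{proof}

\end{document}
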